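\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
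\newcommand{\cJ}{\bar{\mathcal J}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mg}{\overline M_g}

\begin{document}

\title[Local rings of compactified Jacobians]{Local Rings of Compactified Jacobians:\\ Planar Singularities and Wild Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin, Kass and Viviani presented the completed local rings of compactified Jacobians as rings of invariants. They assumed that the curve is nodal and, for the universal compactified Jacobian, that it has no automorphism of order $p=\operatorname{char}k$. We give presentations for all reduced curves with planar singularities, and at all points of the universal compactified Jacobian, in every characteristic. In small characteristic the invariants must be taken in two steps: the automorphism group acts compatibly on the miniversal ring of every polystable pair of genus $g$ if and only if $p=0$ or $p>g$. The action always exists and is unique if and only if $p=0$ or $p>2g$.
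\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the completed local rings of compactified Jacobians. A compactified Jacobian $\bar J(X)$ of a reduced curve $X$ is a projective scheme whose points are the rank $1$, torsion-free sheaves that are polystable for a chosen polarization. The universal compactified Jacobian $\bar J_{d,g}\to\Mg$ of Caporaso \cite{Ca} and Pandharipande \cite{Pa} parameterizes \emph{polystable pairs} $(X,I)$: here $X$ is a stable curve of genus $g\ge2$, and $I$ has degree $d$ and is polystable with respect to $\omega_X$.

Casalaina-Martin, Kass and Viviani \cite[Thm.~A]{CMKV} described the completed local rings of these spaces as explicit rings of torus invariants. They assume that $X$ is nodal and, in the case of $\bar J_{d,g}$, that $\Aut(X)$ is trivial. Assuming only that $X$ has no automorphism of order $p=\operatorname{char}k$, they show that $\Aut(X,I)$ acts on the miniversal deformation ring of $(X,I)$, in an essentially unique way, and that the invariants form the completed local ring of $\bar J_{d,g}$ \cite[Fact~5.4, Thm.~6.1]{CMKV}. This covers all stable curves of genus $g$ only when $p=0$ or $p>2g+1$, and they ask what happens otherwise.

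Our first theorem allows arbitrary planar singularities and arbitrary automorphisms. To state it, let $X$ have planar singularities and write $I=\bigoplus_{v\in V}I_v$ as a sum of indecomposable sheaves, with supports $C_v$. Then $T:=\Aut(I)=\mathbb G_m^V$. Let $\Gamma$ be the graph with vertex set $V$, without loops, in which $v\ne w$ are joined by $\operatorname{length}(C_v\cap C_w)$ edges. Orient it arbitrarily, with source and target maps $s,t$.

At a singular point $q$, write $\widehat\cO_{X,q}=\cP/(f)$ with $\cP=k[[x,y]]$. The completed stalk of $I$ is the cokernel of a square matrix $\Phi$ over $\cP$. We take $\Phi$ block diagonal, with blocks indexed by $V$, so that $T$ acts by conjugation on the space $\Mat$ of matrices of this size. Choose matrices $\Psi_1,\Psi_2,\dots$, each with a single non-zero entry that is a monomial, forming a topological basis of $\Mat/(\Phi\Mat+\Mat\Phi)$. Let $R_q$ be the completion at the origin of
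\begin{equation}\label{E:Rq}
k[u_1,u_2,\dots]\Big/\Big(\text{coefficients of }\det\big(\Phi+\textstyle\sum u_i\Psi_i\big)\text{ in a topological basis of }\cP/(f)\Big),
\end{equation}
where $u_i$ has the weight opposite to that of $\Psi_i$. The equations eliminate all but finitely many variables.

\begin{theoremalpha}\label{T:A}
Let $X$ be a curve of genus $g$ with planar singularities, over an algebraically closed field of any characteristic, and let $I$ be a polystable sheaf.
\begin{enumerate}[(i)]
\item With $h=h^1(X,\sEnd I)$, there is an isomorphism
\[
\widehat\cO_{\bar J(X),[I]}\cong\Big(\widehat{\bigotimes}_{q}R_q\Big)^T[[W_1,\dots,W_h]].
\]
\item Let $\bar J_B$ be the relative compactified Jacobian over the base $B$ of a miniversal deformation of $X$. Set
\[
R=k[[X_e,Y_e:e\in E(\Gamma)]][[W_1,\dots,W_m]],\qquad m=\dim B+g-b_1(\Gamma)-\#E(\Gamma).
\]
Let $\lambda\in T$ multiply $X_e$ by $\lambda_{s(e)}/\lambda_{t(e)}$, multiply $Y_e$ by the inverse, and fix the $W_i$. Then $\widehat\cO_{\bar J_B,[I]}\cong R^T$.
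\item Let $(X,I)$ be any polystable pair. Then $R$ is its miniversal ring, the finite group $F=\Aut(X,I)/T$ acts canonically on $R^T$, and
\[
\widehat\cO_{\bar J_{d,g},[(X,I)]}\cong(R^T)^F.
\]
Up to units, $F$ permutes the invariant monomials in the $X_e,Y_e$ as it permutes the oriented edges of $\Gamma$.
\end{enumerate}
\end{theoremalpha}

For a nodal curve, $\Gamma$ is the graph of \cite{CMKV} with its loops removed, and $R_q=k[[u,v]]/(uv)$ at a node where $I$ is not free. So Theorem~\ref{T:A} contains \cite[Thm.~A]{CMKV}.

One would like to write $(R^T)^F$ as $R^G$, where $G=\Aut(X,I)$. Call an action of $G$ on $R$ \emph{compatible} if it makes $\Spf R\to\Def_{(X,I)}$ equivariant. For such an action one does have $R^G=(R^T)^F$ (Lemma~\ref{L:compatible}). An \emph{\'etale slice} at $(X,I)$ is an affine $G$-scheme $Z$ with a fixed point $z$, together with an \'etale map from $[Z/G]$ to the moduli stack of pairs that sends $z$ to $(X,I)$ and induces the identity on $G$. Completing at $z$ gives a compatible action. Our main result finds the exact range of characteristics in which these always exist.

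\begin{theoremalpha}\label{T:B}
Fix $g\ge2$ and let $p=\operatorname{char}k$.
\begin{enumerate}[(i)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item every polystable pair of genus $g$ admits a compatible action;
\item every polystable pair of genus $g$ admits an \'etale slice;
\item $p=0$ or $p>g$.
\end{enumerate}
\item Every polystable pair of genus $g$ admits a compatible action that is unique up to conjugation by an automorphism of $R$ if and only if $p=0$ or $p>2g$.
\item If $3\le p\le g$, then $\bar J_{g-1,g}$ has a point whose completed local ring is not isomorphic to $R^G$ for any action of $G$ on $R$ extending that of $T$, compatible or not.
\end{enumerate}
\end{theoremalpha}

Thus the formula of \cite[Thm.~6.1(ii)]{CMKV} holds with no hypothesis on automorphisms when $p>g$, and this bound is optimal. Below it, the two-step form of Theorem~\ref{T:A}(iii) is needed. The local description also has the following consequences.

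\begin{theoremalpha}\label{T:C}
\begin{enumerate}[(i)]
\item Every compactified Jacobian of a curve with planar singularities is Gorenstein.
\item If $p>0$ divides $g-1$, there is a stable curve $X$ such that $\bar J(X)$ is smooth and the reduced fiber of $\bar J_{g,g}\to\Mg$ over $X$ is not normal. In particular, that fiber is not isomorphic to $\bar J(X)/\Aut(X)$.
\end{enumerate}
\end{theoremalpha}

Part (i) is proved for nodal curves in \cite[Thm.~B]{CMKV} and for fine compactified Jacobians in \cite{MRV}. Part (ii) gives a negative answer to a further question of \cite{CMKV}, namely whether their Fact~2.12 holds in positive characteristic.

To prove Theorem~\ref{T:A}, we apply the slice theorem of Alper, Hall and Rydh \cite{AHR} over $B$, where the stabilizers are tori, and divide by $\Aut(X)$ only afterwards. Part (iii) is then a short consequence of part (ii). For Theorem~\ref{T:B}, the group that always acts on $R$ is an extension of $F$ by $T(R^T)$. Reducing it to $G$ amounts to linearizing certain line bundles. For $p>g$ we do this with boundary divisors, the determinant of cohomology, and ramification divisors. For $p\le g$ we rotate a cycle of $p$ curves. A lift of the rotation to a line bundle has $p$-th power equal to the gluing parameter, up to a $p$-th power, and the gluing parameter has no $p$-th root.

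Several ingredients come from earlier work. The use of determinantal presentations to deform a plane curve singularity together with a module is due to Fantechi, G\"ottsche and van Straten \cite{FGS}. The regularity and flatness results we need were developed in \cite{MRV,FPV}, and the toric rings $k[X_e,Y_e]^T$ are studied in \cite{CMKV2}. Graphs whose edges count intersections of subcurves appear in local models for sheaves on K3 surfaces \cite{AS} and for Higgs bundles \cite{MM}. Compatible actions of linearly reductive groups are due to Rim \cite{Rim}. Killing an obstruction by line bundles of suitable weight is the method of \cite{MR,MV} for Poincar\'e bundles.

Two things are not done here. We give no normal form for the action of a wild group $F$ on the variables $W_i$. Also, Theorem~\ref{T:B} concerns all degrees at once, and its bounds are attained in degree $g-1$. For a general fixed degree, Proposition~\ref{P:wheel} gives a range of bad primes, but we do not determine all of them.

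Section~\ref{S:prelim} collects the results we quote, and \S\ref{S:def} computes the miniversal rings. Automorphisms are studied in \S\ref{S:aut}. In \S\ref{S:slice} we prove Theorem~\ref{T:A}, Theorem~\ref{T:C}(i) and the positive half of Theorem~\ref{T:B}. The examples of \S\ref{S:ex} complete the proofs.

\subsection*{Conventions}
\begin{convention}
The field $k$ is algebraically closed of characteristic $p\ge0$. \textbf{Curves} are connected, reduced and projective, and genus means arithmetic genus. \textbf{Sheaves} on curves are torsion-free of rank $1$.
\end{convention}
\begin{convention}
An \textbf{action} of an algebraic group on a complete local $k$-algebra is required to be algebraic modulo each power of the maximal ideal. We identify the character group of $T$ with $\ZZ^V$, and write $R_\mu$ for the subspace of weight $\mu$.
\end{convention}

\section{Preliminaries on compactified Jacobians and slices}\label{S:prelim}

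\subsection{Compactified Jacobians}
A \textbf{polarization} $\psi$ on $X$ assigns a rational number to each irreducible component. We write $\psi_Y$ for the sum over a subcurve $Y$, and require $\psi_X\in\ZZ$. A sheaf $I$ is \textbf{semistable} if $\chi(I)=\psi_X$ and $\chi(I_Y)\ge\psi_Y$ for every proper subcurve $Y$, where $I_Y$ is $I|_Y$ modulo torsion. It is \textbf{stable} if these inequalities are strict, and \textbf{polystable} if it is a direct sum of sheaves that are stable on their supports. The parameter $\phi$ of \cite{CMKV} is $\psi+\frac12\deg\omega_X$. The canonical polarization of degree $d$ on a stable curve is
\[
\psi_Y=(d-g+1)\deg(\omega_X|_Y)/(2g-2).
\]
The algebra $\End(I)$ is finite-dimensional and embeds in the ring of rational functions. Hence it equals $k^V$, and $\Aut(I)=\mathbb G_m^V$.

Let $X$ have planar singularities. Fix a family $\cX\to B$ of such curves over a smooth affine variety, with fiber $X$ at a point $b$, such that $S=\widehat\cO_{B,b}$ is a miniversal ring for $X$. After an \'etale base change, $\psi$ is the multidegree of a rational combination of sections through the smooth locus, and so it extends to the family.

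\begin{fact}[{\cite[Thms.~A and C]{FPV}}]\label{F:FPV}
The stack $\cJ_B$ of semistable sheaves on $\cX/B$ has a good moduli space $\bar J_B$, proper over $B$, whose $k$-points are the polystable sheaves. The stack $\cJ_B$ is flat over $B$ of relative dimension $g-1$, and is regular along the fiber over $b$.
\end{fact}

Good moduli spaces commute with base change, so the fiber of $\bar J_B$ over $b$ is $\bar J(X)$.

\subsection{Slices}
\begin{fact}[{\cite[Thms.~1.1 and 4.12]{AHR}}]\label{F:AHR}
Let $\mathcal Y$ be an algebraic stack of finite type over $k$ with affine diagonal and good moduli space $Y$. Let $y$ be a closed point, with stabilizer $T$. There are an affine $T$-scheme $\Spec Q$ of finite type with a fixed point $z$, an \'etale map $\Spec Q^T\to Y$, and an isomorphism $[\Spec Q/T]\cong\mathcal Y\times_Y\Spec Q^T$, under which $z$ maps to $y$ and the stabilizers are identified.
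\end{fact}

Apply this to a polystable sheaf $I\in\cJ_B$, and put
\[
R=\widehat\cO_{\Spec Q,z},\qquad R_I=R/\m_SR,\qquad A=R^T.
\]
Since $\Spec Q\to\cJ_B$ is smooth and $z$ is fixed, $R$ is miniversal for deformations of $I$ in the family $\cX/B$, and $R_I$ is miniversal for $\Def_I$. If $X$ is stable, then $R$ is miniversal for $\Def_{(X,I)}$. Taking weight spaces commutes with completion, so
\begin{equation}\label{E:rings}
\widehat\cO_{\bar J_B,[I]}=A,\qquad \widehat\cO_{\bar J(X),[I]}=A/\m_SA=R_I^T,
\end{equation}
\begin{equation}\label{E:stack}
\fX:=\cJ_B\times_{\bar J_B}\Spec A=\Big[\Spec\textstyle\bigoplus_\mu R_\mu\big/T\Big].
\end{equation}
In particular, if $a\colon R\to\Lambda$ is a local homomorphism to an artin ring, then the automorphisms of the induced sheaf are the elements of $T(\Lambda)$ that fix $a$.

\section{Deformation Theory}\label{S:def}

In this section we compute $R$ and $R_I$ as rings with a $T$-action. Let $q$ be a singular point, and let $M=\bigoplus M_v$ be the completed stalk of $I$. Each non-zero $M_v$ has depth $1$ over $\cP$, so it is the cokernel of an injective square matrix $\Phi_v$. Since $M_v$ has rank $1$ on each branch of $C_v$, the determinant $f_v=\det\Phi_v$ is a local equation of $C_v$. We take $\Phi=\bigoplus\Phi_v$ and $f=\prod f_v$.

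\begin{prop}\label{P:R}
The ring $R$ is $T$-equivariantly isomorphic to the ring in Theorem~\ref{T:A}(ii). Both $R$ and $A$ are flat over $S$.
\end{prop}

\begin{proof}
By Fact~\ref{F:FPV}, $R$ is flat over $S$ and regular of dimension $\dim B+g-1+\#V$. Its direct summand $A$ is also flat. Since $R$ has a regular system of parameters consisting of eigenvectors, it suffices to find the weights on its tangent space $t_R$. There is an equivariant exact sequence
\[
0\to\Ext^1_X(I,I)\to t_R\to t_S,
\]
and $T$ acts trivially on $t_S$. So the weight spaces of non-zero weight are the spaces $\Ext^1_X(I_v,I_w)$ with $v\ne w$, of weight $w-v$. We claim that they have dimension $\operatorname{length}(C_v\cap C_w)$.

There are no non-zero local homomorphisms from $I_v$ to $I_w$, so this Ext group is the sum of the local groups $\Ext^1_{\cP/(f)}(M_v,M_w)$. An extension of $M_v$ by $M_w$ over $\cP$ is killed by $f_vf_w$, hence by $f$. The local group therefore equals
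\[
\Ext^1_\cP(M_v,M_w)=\operatorname{coker}\big(\Phi_v^{t}\colon M_w^r\to M_w^r\big),
\]
where $r$ is the size of $\Phi_v$. This map is injective. The length of its cokernel is unchanged if $M_w$ is replaced by the normalization of $\cP/(f_w)$, in which it embeds with finite colength. Over a discrete valuation ring that length is the valuation of the determinant $f_v$. Summing over the branches gives the length of $\cP/(f_v,f_w)$, which proves the claim. The value of $m$ follows from the dimension of $R$.
\end{proof}

\begin{lemma}\label{L:local}
The ring $R_q$ is noetherian, and it is miniversal for deformations of the $\cP/(f)$-module $M$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a local artin $k$-algebra. The deformations of $M$ over $\Lambda$ as a $\cP$-module are the cokernels $M_\Lambda$ of the lifts $\Phi_\Lambda$ of $\Phi$. We claim that
\begin{equation}\label{E:det}
fM_\Lambda=0\iff\det\Phi_\Lambda\in(f).
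\end{equation}
If $\det\Phi_\Lambda=cf$, then $c$ reduces to $1$, so it is a unit, and Cramer's rule gives $fM_\Lambda=0$. Conversely, suppose $fM_\Lambda=0$. By flatness over $\Lambda$, the module $M_\Lambda$ is free of rank $1$ at the minimal primes of $\cP/(f)\otimes\Lambda$. So its Fitting ideal $(\det\Phi_\Lambda)$ vanishes at these primes. That ring has no embedded primes, and \eqref{E:det} follows.

Send a sequence $u=(u_i)$ in $\m_\Lambda$ to the cokernel of $\Phi(u)=\Phi+\sum u_i\Psi_i$. This map to deformations of the $\cP$-module $M$ is bijective on tangent spaces, because $\Ext^1_\cP(M,M)=\Mat/(\Phi\Mat+\Mat\Phi)$. It is also formally smooth. Indeed, let $\Lambda'\to\Lambda$ be a surjection whose kernel $J$ is killed by $\m_{\Lambda'}$. Any lift of $\operatorname{coker}\Phi(u)$ has a presentation $\Phi(u')+\Psi$, with $u'$ lifting $u$ and $\Psi\in J\otimes\Mat$. Write $\Psi=\sum c_i\Psi_i+\Phi\alpha+\beta\Phi$ with $c_i\in J$ and $\alpha,\beta\in J\otimes\Mat$. Then
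\begin{equation}\label{E:lift}
(1-\beta)(\Phi(u')+\Psi)(1-\alpha)=\Phi(u'+c).
\end{equation}
By \eqref{E:det}, the equations in \eqref{E:Rq} cut out the preimage of the subfunctor of deformations over $\cP/(f)$. Formal smoothness and bijectivity on tangent spaces pass to this preimage. Its tangent space $\Ext^1_{\cP/(f)}(M,M)$ is finite-dimensional, so $R_q$ is noetherian.
\end{proof}

\begin{prop}\label{P:RI}
There is an equivariant isomorphism $R_I\cong(\widehat\bigotimes_qR_q)[[W_1,\dots,W_h]]$, where the $W_i$ are invariant and $h=h^1(X,\sEnd I)$.
\end{prop}

\begin{proof}
The miniversal sheaf over $R_I$ is $T$-equivariant. Apply \eqref{E:lift} to its completed stalks over the successive quotients $R_I/\m^j$. At each step the generators, the relations, and $u',c,\alpha,\beta$ can be chosen in the appropriate weight spaces. This gives an equivariant homomorphism $\widehat\bigotimes R_q\to R_I$ lying over the restriction map $\Def_I\to\prod_q\Def_{\widehat I_q}$.

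The restriction map is formally smooth (cf.\ \cite[B.1]{FGS}): by the local-to-global spectral sequence, it is surjective on $\Ext^1$ and injective on $\Ext^2$. So the induced map of miniversal rings is formally smooth. Its relative tangent space is $H^1(X,\sEnd I)$, on which $T$ acts trivially because $\sEnd I$ is commutative. We may therefore choose invariant relative parameters.
\end{proof}

\begin{remark}\label{R:nodal}
Suppose $X$ is stable, and let $t_q\in S$ be a smoothing parameter for a node $q$. By \cite[Cor.~3.17]{CMKV}, if $I$ is not free at $q$ then $t_q$ is a product of two elements of $R$, and all these factors together form part of a regular system of parameters. An edge $e$ of $\Gamma$ is such a node. As $T$ is connected, the two factors of $t_e$ can be chosen to be eigenvectors. Their weights are $\pm(s(e)-t(e))$ by \cite[Lemma~5.6]{CMKV}. From now on we choose the coordinates so that $t_e=X_eY_e$.
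\end{remark}

\section{Automorphism Groups and Their Actions}\label{S:aut}

Let $(X,I)$ be a polystable pair and $G=\Aut(X,I)$. Then $F=G/T$ is the subgroup of $\Aut(X)$ that preserves the isomorphism class of $I$. If $p>0$, the group $T(k)$ is uniquely $p$-divisible, so $G\to F$ splits over every $p$-subgroup of $F$.

By \cite[Lemma~2.2.3]{AV}, we may choose $B$ so that $\Aut(X)$ acts on $\cX\to B$ fixing $b$, the map $B/\Aut(X)\to\Mg$ is \'etale, and $[B/\Aut(X)]$ is the corresponding base change of the stack of stable curves. Then $\Aut(X)$ acts on $\cJ_B$ and on $\bar J_B$, and the stabilizer of $[I]$ is $F$. So $F$ acts on $A$ and on $\fX$. This is the canonical action of Theorem~\ref{T:A}(iii).

\begin{lemma}\label{L:compatible}
The ring of invariants of any compatible action of $G$ on $R$ is $A^F$.
\end{lemma}

\begin{proof}
The map $\Spf R\to\Spf A$ factors through $\Def_{(X,I)}$, and $\Def_{(X,I)}\to\Spf A$ is equivariant for $G\to F$. So $G$ preserves $A$ and acts on it canonically. Let $A'\supseteq A$ be the ring of invariants of $T$ for the given action. The given and the original actions of $T$ agree on the tangent space, hence on the associated graded ring of $R$. Thus the closed subrings $A\subseteq A'$ have the same associated graded ring, and they are equal.
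\end{proof}

\subsection{The group that acts on $R$}\label{SS:N}
The \textbf{weight} of a line bundle on $\fX$ is the character by which $T$ acts on its fiber at $I$. By \eqref{E:stack} there is a line bundle $\cL_\mu$ of each weight $\mu$, with automorphism group $A^*$. It is unique up to isomorphism. Indeed, for a line bundle of weight zero, a generator of the fiber lifts to an invariant section, and this vanishes nowhere because $\fX$ has a unique closed point.

It follows that $\sigma^*\cL_{\sigma v}\cong\cL_v$ for $\sigma\in F$ and $v\in V$. Let $N$ be the group of pairs consisting of an element $\sigma\in F$ and a choice of such isomorphisms for all $v$. There is an exact sequence
\[
1\to T(A)=(A^*)^V\to N\to F\to1.
\]
The scheme $\Spec\bigoplus R_\mu$ is the product over $\fX$ of the frame bundles of the $\cL_v$. So $N$ acts on it by automorphisms over $[\fX/F]$, and hence acts on the tautological curve and sheaf. This action normalizes $T$ and fixes $z$, the only $T$-fixed point over the closed point of $\Spec A$. Therefore $N$ acts on $R$, inducing the canonical action on $A$. Restriction to $z$ gives a surjection
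\[
N\to G(k),\qquad\text{with kernel }\ U=(1+\m_A)^V,
\]
for which $\Spf R\to\Def_{(X,I)}$ is equivariant. Any homomorphic section of it that extends $T(k)\subset T(A)$ defines a compatible action, which is algebraic because $T$ has finite index in $G$.

\begin{lemma}\label{L:edges}
The group $N$ permutes the ideals $(X_e),(Y_e)$ as $F$ permutes the oriented edges of $\Gamma$.
\end{lemma}

\begin{proof}
It permutes the ideals $(t_e)$ as $F$ permutes the nodes. The ideals $(X_e)$ and $(Y_e)$ are the two minimal primes over $(t_e)$, and the weights of their generators distinguish them.
\end{proof}

\subsection{Automorphisms of large prime order}
\begin{lemma}\label{L:graph}
Let $X$ be a stable curve of genus $g<p$, and let $P\subset\Aut(X)$ be a $p$-group.
\begin{enumerate}[(i)]
\item Either $P$ fixes every component and every node, or $X$ consists of two smooth rational curves meeting in $p=g+1$ nodes. In the second case $P=\ZZ/p$ acts on each component by $x\mapsto x+1$, and $x=\infty$ is a smooth point of $X$.
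\item If $p>2g$ and $P\neq1$, then $X$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $P$ acts non-trivially on the dual graph, and let $\sigma$ have order $p$ in its image. Since $p$ is odd, $\sigma$ reverses no edge. Let $K_1,\dots,K_c$ be the connected components of the fixed subgraph. Let $g_j$ be the sum of $b_1(K_j)$ and the genera of the vertices of $K_j$, and let $pr_j$ be the number of non-fixed half-edges at these vertices. By connectedness, $r_j\ge1$. If $pa$ is the degree of $\omega_X$ on the non-fixed components, then
\[
2p-4\ \ge\ 2g-2\ =\ pa+\sum_{j=1}^c(2g_j-2+pr_j).
\]
If $c=0$, then $a=1$ and $p$ is even, which is absurd. So $c\ge1$. Each term of the sum is at least $p-2$, so $a=0$. Thus all vertices are fixed and $\sum r_j$ is even. The inequality now forces $c=2$, $r_1=r_2=1$, $g_1=g_2=0$ and $g=p-1$. Each $K_j$ is a tree of rational curves whose $p$ outgoing edges start at a single vertex. By stability it is a single vertex. Then $\Aut(X)$ embeds in $S_p\times\ZZ/2$, so $P=\ZZ/p$. Finally, an element of order $p$ in $\operatorname{PGL}_2(k)$ is conjugate to a translation.

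(ii) Suppose $X$ is reducible. By (i), an element of order $p$ acts non-trivially on the normalization of some component, of genus $h\le g-1$, and fixes its special points. Stability gives $h\ge1$. The Abel--Jacobi embedding based at a fixed point shows that the action on the Jacobian is non-trivial. Its characteristic polynomial has degree $2h$ and integer coefficients, and is divisible by the $p$-th cyclotomic polynomial. Hence $p\le2h+1<2g$.
\end{proof}

\section{The Slice Argument}\label{S:slice}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Parts (i) and (ii) follow from \eqref{E:rings} and Propositions~\ref{P:RI} and~\ref{P:R}.

For (iii), recall that $\bar J_{d,g}$ is a GIT quotient \cite{Pa}. It is therefore an adequate moduli space for the stack of semistable pairs, and it remains one after flat base change \cite{Al}. Its base change along the \'etale map $B/\Aut(X)\to\Mg$ thus corepresents $[\cJ_B/\Aut(X)]$. So does $\bar J_B/\Aut(X)$, and the two are isomorphic. The completed local ring of a quotient by a finite group is the ring of invariants of the stabilizer, in any characteristic. Here it is $A^F$. The last assertion is Lemma~\ref{L:edges}.
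\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(i)]
The ring $k[X_e,Y_e]^T$ is the cographic toric ring of $\Gamma$, which is Gorenstein over any algebraically closed field \cite[Thm.~B]{CMKV2}. So $A$ is Gorenstein. It is flat over the regular ring $S$, so $A/\m_SA$ is Gorenstein too.
\end{proof}

We return to a polystable pair $(X,I)$, and write $F_v\subset F$ for the stabilizer of $v\in V$. In characteristic $0$, Sylow $p$-subgroups are understood to be trivial.

\begin{prop}\label{P:slice}
Suppose that each $\cL_v$ can be linearized for a Sylow $p$-subgroup of $F_v$. Then $N\to G(k)$ has a section extending $T(k)\subset T(A)$, and $(X,I)$ has an \'etale slice.
\end{prop}

\begin{proof}
The group $N/T(k)$ is an extension of $F$ by $U$, and the required sections correspond to its splittings. By Shapiro's lemma its class lies in
\[
H^2(F,U)=\prod_{v\in V/F}H^2(F_v,1+\m_A).
\]
The group $1+\m_A$ is uniquely divisible by every prime other than $p$, so each factor injects into the cohomology of a Sylow $p$-subgroup $P\subset F_v$. There our class is that of the group of pairs $(\sigma,\ \sigma^*\cL_v\cong\cL_v)$ with $\sigma\in P$, taken modulo $k^*$. A linearization splits this extension. So the class vanishes.

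Let $A^h$ be the henselization of $\cO_{\bar J_B,[I]}$, and put $Q^h=Q\otimes_{Q^T}A^h$ and $\fX^h=[\Spec Q^h/T]$. The construction of \S\ref{SS:N} works over $A^h$. It shows that our class is represented by a cocycle with values in $(1+\m_{A^h})^V$. The ring $A^h$ is finite over $(A^h)^F$, which is a henselized local ring of $\bar J_{d,g}$. Writing the cocycle as a coboundary is thus a finitely presented problem over $(A^h)^F$, and it has a solution over the completion. By Artin approximation \cite[Thm.~1.12]{Ar} it has a solution over $(A^h)^F$.

Hence the action of $T$ on $\Spec Q^h$ extends to an action of $G$ that makes $\Spec Q^h\to[\fX^h/F]$ a $G$-torsor. By the proof of Theorem~\ref{T:A}(iii), $[\fX^h/F]$ is the base change of the stack of pairs to $\Spec(A^h)^F$. The torsor descends, with affine total space, to the base change over a sufficiently small affine \'etale neighborhood of $[(X,I)]$. This is the slice.
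\end{proof}

For a $p$-subgroup $P\subset F$, let $M_P$ be the set of $P$-invariant weights $\mu$ such that $\cL_\mu$ admits a $P$-linearization. The obstruction to linearizing $\cL_\mu$ lies in $H^2(P,A^*)$ and is additive in $\mu$. So $M_P$ is a subgroup of $p$-power index in the group of $P$-invariant weights.

\begin{lemma}\label{L:weights}
The group $M_P$ contains:
\begin{enumerate}[(i)]
\item the weight $\sum_v\deg(\omega_X|_{C_v})\,v$;
\item the weight $v-w$, if $P$ fixes $v$, $w$ and an edge joining them;
\item the weight $(2p-2)v$, if $P=\ZZ/p$ acts by $x\mapsto x+1$ on a smooth rational component of $C_v$ and $x=\infty$ is a smooth point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the universal sheaf and $\pi$ the projection from the universal curve.

(i) The line bundle $\det R\pi_*(\mathcal I\otimes\omega_\pi)\otimes(\det R\pi_*\mathcal I)^{-1}$ is defined on the stack of pairs, so it is $F$-linearized. The coefficient of $v$ in its weight is $\chi(I_v\otimes\omega_X)-\chi(I_v)=\deg(\omega_X|_{C_v})$.

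(ii) By Lemma~\ref{L:edges}, the Cartier divisor $X_e=0$ on $\fX$ is $P$-stable. Its ideal sheaf is linearized and has weight $\pm(v-w)$.

(iii) The group $P$ acts on the completed local ring $S[[\zeta]]$ of $\cX$ at the point $x=\infty$, where $\zeta$ lifts $1/x$. The function $\eta=\prod_{\sigma\in P}\sigma(\zeta)$ is invariant, and so is its relative differential. Hence the ideal $(\partial\eta/\partial\zeta)$ is $P$-stable. Modulo $\m_S$ we have $\eta=\zeta^p/(1-\zeta^{p-1})$, whose derivative vanishes to order $2p-2$. By Weierstrass preparation, the ideal defines a $P$-stable divisor $D$ in the smooth locus, finite and flat of degree $2p-2$ over $S$. The line bundle $\det\pi_*(\mathcal I|_D)$ is linearized and has weight $(2p-2)v$.
\end{proof}

\begin{thm}\label{T:positive}
If $p=0$ or $p>g$, then the conclusions of Proposition~\ref{P:slice} hold for every polystable pair of genus $g$. If $p=0$ or $p>2g$, then any two compatible actions are conjugate.
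\end{thm}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $F_v$. We must show that $v\in M_P$, and may assume $p>g$. It is enough to find a multiple of $v$ in $M_P$ with coefficient prime to $p$.

In the first case of Lemma~\ref{L:graph}(i), the group $P$ acts trivially on the connected graph $\Gamma$. So $M_P$ contains all the differences $v-w$, by Lemma~\ref{L:weights}(ii). By Lemma~\ref{L:weights}(i) it contains $(2g-2)v$, and $p\nmid2g-2$ because $p>g\ge2$. In the second case, $M_P$ contains $(2p-2)v$ by Lemma~\ref{L:weights}(iii).

Now assume $p=0$ or $p>2g$. If $\#F$ is invertible in $k$, then $G$ is linearly reductive. Every action on the power series ring $R$ is then conjugate to the linear action given by the cotangent representation, and compatibility prescribes that representation. Otherwise $X$ is irreducible by Lemma~\ref{L:graph}(ii). Then $T$ acts trivially on $R$, so $R=A$, and a compatible action must be the canonical one.
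\end{proof}

\section{Examples}\label{S:ex}

\subsection{Nodes and tacnodes}
At a node where $I$ is not free, the equation in \eqref{E:Rq} is
\[
\det\begin{pmatrix}x+a(y)&u\\ v&y+b(x)\end{pmatrix}\equiv0\pmod{xy},
\]
where $a=\sum a_iy^i$ and $b=\sum b_ix^i$. It gives $a_{i-1}=-b_0a_i$ and $b_{i-1}=-a_0b_i$ for $i\ge1$. So $a=b=0$ in the completion, and $R_q=k[[u,v]]/(uv)$.

Let $p\ne2$, and let two summands of $I$ meet at a tacnode $y^2=x^4$. The matrix is
\[
\begin{pmatrix}y-x^2+a(x)&u_0+u_1x\\ v_0+v_1x&y+x^2+b(x)\end{pmatrix}.
\]
The equations are $b=-a$ and $(x^2-a)^2=x^4-(u_0+u_1x)(v_0+v_1x)$. By Weierstrass preparation and comparison of coefficients, $a$ is the constant $u_1v_1/2$. Hence
\[
R_q=\frac{k[[u_0,u_1,v_0,v_1]]}{(u_0v_1+u_1v_0,\ 4u_0v_0+u_1^2v_1^2)}.
\]
Its invariant ring is the cusp $k[[\alpha,\beta]]/(4\beta^2-\alpha^3)$, with $\alpha=u_1v_1$ and $\beta=u_0v_1$.

\subsection{Wheels}
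\begin{prop}\label{P:wheel}
Let $p>0$ and $n=\gcd(d-g+1,2g-2)$. Suppose that
\[
p\big(\lfloor(g-1)/n\rfloor+1\big)\le g\qquad\text{and}\qquad(p,n)\ne(2,2).
\]
Then some polystable pair of genus $g$ and degree $d$ admits no compatible action. For $d=g-1$, the hypothesis says that $p\le g$ and $(p,g)\neq(2,2)$.
\end{prop}

\begin{proof}
\emph{The curve.} Write $(2g-2)/n=2h+r$ with $r\in\{1,2\}$, so that $h+r=\lfloor(g-1)/n\rfloor+1$. Take copies $Z_i$, $i\in\ZZ/p$, of a smooth curve of genus $h$ with distinct marked points $o,o',q_1,\dots,q_r$. Glue $o'\in Z_i$ to $o\in Z_{i+1}$ to form a cycle $Z$, the \emph{rim}. Let the \emph{hub} $H$ be $\mathbb P^1$. Choose $c_1,\dots,c_r\in k$ distinct modulo $\mathbb F_p$, and glue $q_j\in Z_i$ to $c_j+i\in H$; call these nodes \emph{spokes}. If $g>p(h+r)$, attach a smooth curve $C$ of genus $g-p(h+r)$ at $\infty\in H$.

The resulting curve $X$ has genus $g$. It is stable unless $p=2$, $r=1$ and $C$ is absent, which would give $n=2$. It has an automorphism $\sigma$ of order $p$ that rotates $Z$, translates $H$ by $1$, and is the identity on $C$.

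\emph{The sheaf.} The canonical polarization takes the integer value $\kappa=(d-g+1)/n$ on each $Z_i$. Fix a line bundle $L$ on $Z_0$ with $\chi(L)=\kappa+1$, trivialized at $o$ and $o'$. For a unit $u$ of a $k$-algebra, let $L_u$ be the line bundle on $Z$, over that algebra, whose local sections are the sequences $(s_i)_{i\in\ZZ}$ of local sections of $L$ with
\[
s_i(o')=s_{i+1}(o),\qquad s_{i+p}=us_i.
\]
Shifting the index lifts the rotation to $L_u$, and the $p$-th power of this lift is multiplication by $u^{\pm1}$. We have $\chi(L_1)=p\kappa$, and the restriction of $L_1$ to a proper subcurve with $j$ components has Euler characteristic greater than $j\kappa$. So $L_1$ is stable on $Z$.

Let $I'$ be any polystable sheaf on $H\cup C$. Its isomorphism class is $\sigma$-invariant, because $H$ is rational and $H\cup C$ is of compact type. Then $I=L_1\oplus I'$ is polystable and $\sigma\in F$. Let $v$ and $w$ be the vertices of $\Gamma$ containing $Z$ and $H$.

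\emph{A tangent vector.} Let $a\colon R\to k[\epsilon]$ classify the sheaf $L_{1+\epsilon}\oplus I'[\epsilon]$ on the constant curve. This tangent vector is fixed by $T$ and by every lift of $\sigma$ to $G$. Any automorphism of this deformed pair lying over $\sigma$ differs from the shift on $L_{1+\epsilon}$, and from a constant lift on $I_w[\epsilon]$, by units of $k[\epsilon]$. Its $p$-th power therefore acts on these summands by elements of $(1+\epsilon)^{\pm1}k^*$ and of $k^*$ respectively. Thus:
\begin{equation}\label{E:key}
\text{the $p$-th power acts on the summands $v$ and $w$ by different scalars.}
\end{equation}

\emph{The contradiction.} Suppose there is a compatible action. Lift $\sigma$ to an element of order $p$ in $G$, acting on $R$ by $\varphi$. By compatibility, $\varphi$ lifts to an automorphism $\gamma$ of the miniversal pair over $R/\m^3$ that induces $\sigma$ on $X$. Then $\gamma^p$ is the identity on the base. It is also the identity on the curve, which has no infinitesimal automorphisms. By \eqref{E:stack}, $\gamma^p$ is an element $\lambda\in T(R/\m^3)$ fixing the tautological point. For a spoke $e$ this gives $(\lambda_v-\lambda_w)X_e=0$ in $R/\m^3$, so $\lambda_v\equiv\lambda_w$ modulo $\m^2$. Since $a\circ\varphi=a$, we may pull $\gamma$ back along $a$. Its $p$-th power acts on the two summands by $a(\lambda_v)=a(\lambda_w)$, contradicting \eqref{E:key}.
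\end{proof}

For odd $p$, the obstruction can be recovered from the abstract local ring.

\begin{prop}\label{P:abstract}
Let $3\le p\le g$ and $d=g-1$. Take the pair above, with the pointed curve $C$ general. For no action of $G$ on $R$ extending that of $T$ is $R^G$ isomorphic to $A^F$.
\end{prop}

\begin{proof}
Here $h=0$ and $r=1$. The graph $\Gamma$ consists of $p$ parallel spokes, which we orient alike, and a bridge $e_0$ if $C$ is present. The group $F$ fixes each vertex, so $T$ is central in $G$.

\emph{Step 1: height one primes.} The map $\Spec k[X_e,Y_e]\to\Spec k[X_e,Y_e]^T$ is flat outside the locus where all the $X$-variables, or all the $Y$-variables, of the spokes vanish. That locus has codimension $p$. Passing to completions, we see that a height one prime of $R$ contracts to a prime of height at most one in $A$.

Conversely, let $\mathfrak q\subset A$ have height one, and factor a non-zero element $c\in\mathfrak q$ into primes $f_i$ of $R$. These may be taken to be eigenvectors. The product of the ideals $f_iR\cap A$ lies in $cA\subset\mathfrak q$, so $\mathfrak q=f_iR\cap A$ for some $i$. Thus $\mathfrak q$ is isomorphic, as an $A$-module, to a weight space $R_\nu$.

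\emph{Step 2: $A$ is \'etale over $A^F$ in codimension one.} We check that no element $\tau\neq1$ of $F$ fixes a divisor pointwise. If $\tau$ is non-trivial on the rim, it moves a spoke and a node of the rim. Its fixed locus then has codimension at least two in $\Spec S$, and by flatness also in $\Spec A$. Otherwise $\tau$ is trivial on $Z\cup H$, so $C$ is elliptic and $\tau=-1$ on $C$. Then $\tau(t_{e_0})/t_{e_0}\equiv-1$ modulo $\m_S$, so the fixed locus lies in the prime divisor $t_{e_0}=0$. But $\tau$ is non-trivial on this divisor, since it acts by $-1$ on the subspace $H^1(C,\cO_C)$ of its tangent space.

\emph{Step 3: extending an isomorphism.} Suppose $G$ acts on $R$, extending the action of $T$, and that $\theta\colon A^F\to R^G$ is an isomorphism. By Steps 1 and 2, the finite $R$-algebra $A\otimes_{A^F,\theta}R$ is \'etale over all primes of height at most one. By Zariski--Nagata purity, the normalization of a dominant component is \'etale over $R$, hence equal to $R$. So $\theta$ extends to an embedding $A\to R$.

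Elements of $\theta(A)$ are integral over $R^G$, so they have finite $T$-orbits and lie in $A$. Now $\theta(A)$ is normal of degree $\#F$ over $R^G$, while $A$ has degree at most $\#F$. Hence $\theta$ is an automorphism of $A$, and it conjugates the canonical action of $F$ into the new one, up to an automorphism of $F$.

\emph{Step 4: the contradiction.} The automorphism $\theta\sigma\theta^{-1}$ of $A$ is therefore induced by an element of order $p$ in $G$. This element preserves each $R_\nu$. By Step 1, every height one prime of $A$ has a $\theta\sigma\theta^{-1}$-semilinear automorphism whose $p$-th power is the identity. Transporting by $\theta$, the same holds with $\sigma$ in place of $\theta\sigma\theta^{-1}$.

Apply this to $Y_eR\cap A=Y_eR_\mu$, where $e$ is a spoke and $\mu=\pm(v-w)$. We obtain a $\sigma$-semilinear automorphism $\beta$ of $R_\mu$ with $\beta^p=1$. Since $A$ is normal, the $A$-linear automorphisms of $R_\mu$ are the units of $A$. So some $\gamma\in N$ lying over $\sigma$ acts on $R_\mu$ as $\beta$. Then $\gamma^p=\lambda\in T(A)$ satisfies $\lambda_v=\lambda_w$. Pulling $\gamma$ back along the tangent vector $a$ contradicts \eqref{E:key}.
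\end{proof}

\subsection{Genus two in characteristic two}
\begin{prop}\label{P:22}
Let $p=g=2$. Let $X$ consist of two irreducible rational nodal curves meeting at a point. Let $I$ be the direct image of the line bundle of bidegree $(-1,-1)$ on the normalization. Then $(X,I)$ is a polystable pair of degree $1$ with no compatible action.
\end{prop}

\begin{proof}
Polystability is clear. The graph $\Gamma$ has one edge $e$, and $\dim R=6$. Let $t_1,t_2\in S$ be smoothing parameters of the other two nodes. By Remark~\ref{R:nodal}, the quotient of $R$ by the sum of the minimal primes over $(t_1t_2)$ is $R'=k[[X_e,Y_e]]$. It is an algebra over $S'=S/(t_1,t_2)$.

The ring $S'$ is the completed local ring of $\overline M_{0,4}$ at the boundary point $12|34$. The group $F\subset S_4$ is generated by $\alpha=(12)$ and $\tau=(13)(24)$. The elements $\tau$ and $\iota=(\alpha\tau)^2=(12)(34)$ act trivially on $S'$. The element $\alpha$ inverts a cross-ratio $1+t$, where $S'=k[[t]]$. So $\alpha(t)=t/(1+t)$.

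A compatible action would induce an action on $R'$ for which $S'\to R'$ is equivariant. After multiplying $X_e$ and $Y_e$ by units, we may assume that they are eigenvectors for this action of $T$ and that $X_eY_e=t$. Their weights are opposite and non-zero, so their weight spaces are $k[[t]]X_e$ and $k[[t]]Y_e$. Lift the $2$-group $F$ to $G$. Then
\[
\alpha(X_e)=bX_e,\qquad\tau(X_e)=cY_e,\qquad\iota(X_e)=\zeta X_e,\qquad b,c,\zeta\in k[[t]]^*.
\]
From $\iota^2=1$ we get $\zeta^2=1$, so $\zeta=1$. Hence $\iota$ acts trivially on $R'$, and $\alpha$ commutes with $\tau$ there. Since $\alpha(Y_e)=Y_e/((1+t)b)$, the equation $\tau\alpha(X_e)=\alpha\tau(X_e)$ reads
\[
(1+t)\,b^2=\alpha(c)/c.
\]
The right side is $1$ modulo $t^2$, while the left side has a non-zero linear term.
\end{proof}

\subsection{Non-uniqueness}
\begin{prop}\label{P:nonunique}
If $g<p<2g$, then some polystable pair of genus $g$ and degree $g-1$ has two compatible actions that are not conjugate.
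\end{prop}

\begin{proof}
Let $D$ be the curve $y^2=x^p-x$, of genus $h=(p-1)/2<g$, with the automorphism $\sigma(x,y)=(x+1,y)$. Form $X$ by attaching at $\infty\in D$ a smooth curve $C\not\cong D$ of genus $g-h$. Let $I=L\oplus\cO_D((h-1)\infty)$, where $L$ is a line bundle on $C$ with $\chi(L)=0$. The graph $\Gamma$ has one edge $e$, and $F$ contains $\sigma$ and fixes both vertices.

By Theorem~\ref{T:positive}, $N\to G(k)$ has a section extending $T(k)$. It preserves the weight spaces $AX_e$ and $AY_e$. An element of $G$ multiplies $X_e$ by a constant times the value of a cocycle $F\to1+\m_A$. Twisting the section by a cocycle with values in $U=(1+\m_A)^2$, we obtain a compatible action for which $X_e$ is a $G$-eigenvector. In the same way we obtain one for which $Y_e$ is a $G$-eigenvector.

Suppose these two actions are conjugate. The conjugating automorphism commutes with $T$, so for the first action both $AX_e$ and $AY_e$ are generated by eigenvectors. Their product is fixed by $\sigma$. Hence
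\begin{equation}\label{E:cob}
\sigma(t_e)/t_e=c/\sigma(c)\qquad\text{for some }c\in A^*.
\end{equation}

We test this on the Artin--Schreier to Kummer deformation (cf.\ \cite{SOS}). Over $k[\epsilon]$, the substitution $\sigma(x)=(1+\epsilon)x+1$ has order $p$, since $p\ge3$. It acts on the deformation $y^2=\prod_i\sigma^i(x)$ of $D$, fixing $y$ and the section $\infty$. Attach the constant curve $C$, and define the sheaf by the same formula as $I$. This gives a $\sigma$-invariant homomorphism $A\to k[\epsilon]$, which sends the right side of \eqref{E:cob} to $1$.

On the other hand, the conormal line of the divisor $t_e=0$ in $\Spec S$ is the tensor product of the cotangent lines of the two branches. The function $x^h/y$ is a parameter at $\infty$. So the left side maps to $(1+\epsilon)^{\pm h}\ne1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
In part (i), Theorem~\ref{T:positive} gives (c)$\Rightarrow$(b), and completing a slice gives (b)$\Rightarrow$(a). Propositions~\ref{P:wheel} and~\ref{P:22} give (a)$\Rightarrow$(c). Part (ii) follows from part (i), Theorem~\ref{T:positive} and Proposition~\ref{P:nonunique}, since $2g$ is not prime. Part (iii) is Proposition~\ref{P:abstract} combined with Theorem~\ref{T:A}(iii).
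\end{proof}

\subsection{A non-normal fiber}
\begin{proof}[Proof of Theorem~\ref{T:C}(ii)]
Write $g=ph+1$. Let $E$ be a supersingular elliptic curve, with local coordinate $x$ at the origin. Let $\mathcal E$ be the blow-up of $E\times\Spec k[[t]]$ at $x=t=0$. Its special fiber is $E\cup H$ with $H\cong\mathbb P^1$. Translation by the section $x=t$ lifts to an automorphism $\sigma$ of $\mathcal E$, which acts on $H$ by $x/t\mapsto x/t+1$.

Since $E$ is supersingular, $\sigma^p$ is translation by a section vanishing to order $p^2\ge3$. So it is the identity modulo $t^3$ before the blow-up. The charts with coordinates $x/t$ and $t/x$ show that it is the identity modulo $t^2$ on $\mathcal E$.

Over $\Lambda=k[t]/(t^2)$, attach a constant smooth pointed curve $C\not\cong E$ of genus $h$ along each of the $p$ translates of the section $x/t=0$. We obtain a deformation $X_\Lambda$ of a stable curve $X$ of genus $g$, with an action of $\sigma$. The curve $X$ is of compact type. In degree $g$ its semistable sheaves are the line bundles whose degree on each component is the genus of that component. So
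\[
\bar J(X)=\Pic^1(E)\times\Pic^h(C)^p
\]
is smooth, and $R=A$ at each of its points.

Choose $o\in E$ with trivial stabilizer in $\Aut(E,0)$. Let $I_\Lambda$ be the line bundle obtained by gluing the pullback of $\cO_E(o)$ to a fixed line bundle of degree $h$ on each copy of $C$. Let $I$ be its special fiber and $\vartheta\in t_R$ its class. Then $\sigma\in F$, and $F$ acts trivially on $E$.

Applying $\sigma$ to $I_\Lambda$ translates $o$ by a non-zero tangent vector. So $\xi=\sigma\vartheta-\vartheta$ is tangent to $\bar J(X)$ and has non-zero image in the tangent space of $\Pic^1(E)$. Every element of $A^F$ has derivative zero along $\xi$. A local parameter on $\Pic^1(E)$ gives an element of $(A/\m_SA)^F$ whose derivative along $\xi$ is non-zero. Hence $A^F\to(A/\m_SA)^F$ is not surjective.

By Theorem~\ref{T:A}(iii), the natural map from $\bar J(X)/\Aut(X)$ to the reduced fiber is thus not an isomorphism. It is finite and bijective. It is an isomorphism at the points with trivial stabilizer, and these are dense because $\Aut(X)$ acts faithfully on the Jacobian \cite[Thm.~1.13]{DM}. So it is finite and birational, and its target is not normal.
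\end{proof}

\end{document}
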